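# Real Spectrum at Arbitrarily Weak Tilt in the Non-Hermitian Stark Many-Body Ring

Claude

*Autonomous unpublished manuscript*

## Abstract

Using a convergent normal form, we study interacting hard-core bosons with non-reciprocal hopping on a ring of $L$ sites in a Stark potential. Numerical studies place the spectral real-complex (RC) transition of this model at a finite tilt $\gamma\approx0.4$. We prove that the critical tilt, defined by the same criterion, is zero in the thermodynamic limit. For every fixed $\gamma\neq0$, and for any interaction, non-reciprocity, curvature and filling, all eigenenergies satisfy $|{\rm Im}\,E|\le e^{-(1-o(1))L\ln\ln L}$. The finite-size RC threshold is $O(1/\ln L)$. The spectrum also agrees level by level with that of the Hermitian ring, to an accuracy far below the mean level spacing, and the winding number vanishes at almost every base energy. The proof makes no assumption about localization. It identifies the mechanism that separates the RC transition from many-body localization (MBL).

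## I. INTRODUCTION

On a ring with non-reciprocal hopping, a real spectrum is usually a sign of localization. Hatano and Nelson found this for one particle in a random potential [1]. Hamazaki, Kawabata and Ueda observed a many-body RC transition and conjectured that it coincides with the MBL transition [2]. The onset of complex eigenenergies has since been used to define many-body localization lengths [3].

A linear potential produces signatures of MBL without disorder [4]. Li, Yu and Zhong [5] diagonalized its non-reciprocal version for $L\le16$. They found an RC transition at $\gamma=0.42\pm0.15$, well below the MBL transition near $\gamma=2$, and proposed that a mechanism other than MBL is responsible. Liu and Xu [6] found the same separation, with Ginibre, Gaussian orthogonal and Poisson statistics appearing in turn. They also extrapolated a winding-number transition to $\gamma=0.36\pm0.04$. Recent numerics support the same sequence of regimes [7].

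The related analytical results that we know concern real single-particle Wannier–Stark ladders [8] and localization of finitely many interacting particles in the Hermitian chain [9]. Neither covers the non-reciprocal ring at finite density.

Two questions therefore remain. Where is the RC transition when $L\to\infty$? What makes the spectrum real, if MBL does not?

We answer both. The potential jumps by about $\gamma L$ on the bond that closes the ring, and the spectrum depends on the non-reciprocity only through net particle transfer across that bond. We show that the effect of such transfers is smaller than any exponential in $L$. It therefore overcomes both the non-reciprocal amplification and the exponential density of levels.

The physical intuition comes from bounds on slow heating, which are superexponential in one dimension within linear response [10]. Schrieffer–Wolff transformations with weighted local norms are standard in that setting [11]. Removing only far-from-resonant terms by a convergent transformation is an idea from classical mechanics [12]. The new steps here are an estimate for all winding numbers at once and its continuation to an imaginary flux proportional to $L$.

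Section II defines the model and proves the normal form. Section III derives the results on the spectrum and the phase diagram, and Sec. IV concludes. The Appendixes treat the winding number, complex spectra at weak tilt, and boundary conditions.

## II. MODEL AND METHOD

### A. Model

We consider hard-core bosons on a ring of $L\ge3$ sites with flux $\Phi$:

$$
H(g,\Phi)=-\sum_{j=1}^L t_j\left(e^{-g-i\Phi/L}b^\dagger_{j+1}b_j+e^{g+i\Phi/L}b_j^\dagger b_{j+1}\right)+\sum_{j=1}^L d_j-\gamma X,
\qquad X=\sum_{j=1}^L jn_j. \tag{1}
$$

The hoppings are real, with $|t_j|\le t$. Each $d_j$ is a real function of $n_j,n_{j+1}$ with $\max d_j-\min d_j\le v$. We write

$$\ell=L-1,\qquad J=5t+v .$$

The model of Ref. [5] has $\Phi=0$, $t_j=t$ and $d_j=Un_jn_{j+1}+\alpha(j/L)^2n_j$, so one may take $v=|U|+|\alpha|$. Equation (1) also includes bounded disorder and, after a Jordan–Wigner transformation, the fermions of Ref. [6]. Spectra and determinants refer to any fixed $M$-particle sector, of dimension $D\le2^L$.

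Conjugation by $e^{(g+i\Phi/L)X}$, the imaginary gauge transformation [1], turns Eq. (1) into

$$
\mathcal H(z)=H_0+zV_++z^{-1}V_-,\qquad z=e^{gL+i\Phi},\qquad V_+=V_-^\dagger=-t_Lb_L^\dagger b_1. \tag{2}
$$

Here $H_0=-\gamma X+K$ is Hermitian, with $K=\sum_j\sum_{m=-1}^{1}k_j^m$. The bond terms are $k_j^0=d_j$ and $k_j^{1}=(k_j^{-1})^\dagger=-t_jb_{j+1}^\dagger b_j$, except that $k_L^{\pm1}=0$. They satisfy

$$[X,k_j^m]=mk_j^m,\qquad [X,V_\pm]=\pm\ell V_\pm. \tag{3}$$

### B. Normal form

The boundary term in Eq. (2) can have size $te^{|g|L}$, so we cannot treat it as a small perturbation. We instead transform $\mathcal H(z)$ on the unit circle and then continue its characteristic polynomial.

**Theorem 1.** *Let $0<\delta<1$, $\lambda>1$ and $\rho\ge2$ satisfy*

$$16J\lambda\rho\le\Omega:=\delta|\gamma|\ell, \tag{4}$$

*and set*

$$\Gamma=\min\{(1-\delta)\ell\ln\lambda,\ \rho\ln\rho\}. \tag{5}$$

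*There are number-conserving operators $W_w=W_{-w}^\dagger$, $w\in\mathbb Z$, independent of $g$ and $\Phi$, such that*

$$\sum_w e^{\Gamma|w|}\|W_w\|\le2t \tag{6}$$

*and, whenever $|g|L<\Gamma$,*

$$\det[E-H(g,\Phi)]=\det[E-H_*-Y(z)]. \tag{7}$$

*Here $H_*=H_0+W_0$ is Hermitian, and $Y(z)=\sum_{w\ne0}z^wW_w$ obeys*

$$\|Y(z)\|\le\varepsilon:=2t\,e^{|g|L-\Gamma}. \tag{8}$$

**Proof.**

*Step 1: a weighted algebra.* A label is a triple $a=(w,q,S)$, where $w,q\in\mathbb Z$ and $S$ is a connected subset of the ring containing the sites $L$ and $1$. The integer $w$ counts net hops across the closing bond, and $q$ counts the net displacement on the other bonds.

Let $\mathcal A$ consist of the families $A=(A_a)$ of number-conserving operators such that $A_a$ is supported in $S$ and

$$[X,A_a]=(w\ell+q)A_a,\qquad \|A\|_{\mathcal A}:=\sum_a\lambda^{|q|}\rho^{|S|-2}\|A_a\|<\infty. \tag{9}$$

Define a product by assigning $A_aB_{a'}$ to the label $(w+w',q+q',S\cup S')$. Since $S$ and $S'$ share two sites,

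$$|S\cup S'|-2\le(|S|-2)+(|S'|-2).$$

The weights are thus submultiplicative, and $\mathcal A$ is a Banach algebra. It has the isometric involution $(A^*)_{w,q,S}=(A_{-w,-q,S})^\dagger$. For $|z|=1$, the evaluation $A\mapsto A(z)=\sum_az^wA_a$ is continuous and preserves products and adjoints.

By Eq. (3), placing $V_\pm$ at the labels $(\pm1,0,\{L,1\})$ defines an element $V=V^*$ with $\|V\|_{\mathcal A}\le2t$.

*Step 2: non-resonant labels.* Let $P$ be the projection onto the labels with

$$w\ne0,\qquad |q|\le(1-\delta)\ell|w|,\qquad |S|\le2\rho|w|. \tag{10}$$

Both $P$ and $1-P$ have norm at most one and commute with the involution. Also $PV=V$.

On these labels $|\gamma(w\ell+q)|\ge\Omega|w|$. For $B\in P\mathcal A$ we may therefore define

$$(GB)_a=-\frac{B_a}{\gamma(w\ell+q)} .$$

Then $\|G\|\le1/\Omega$ and $[-\gamma X,(GB)(z)]=B(z)$.

Next define $TB\in\mathcal A$ as follows. For each label $a$, each bond $\{j,j+1\}$ meeting $S$, and each $m$, assign $[k_j^m,(GB)_a]$ to the label $(w,q+m,S\cup\{j,j+1\})$. Bonds disjoint from $S$ commute with $(GB)_a$, so

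$$[H_0,(GB)(z)]=(B+TB)(z). \tag{11}$$

To bound $T$, note that any operator $Z$ satisfies

$$\sum_m\|[k_j^m,Z]\|\le(4t+v)\|Z\|\le J\|Z\|. \tag{12}$$

Changing $q$ by $m$ multiplies the weight by at most $\lambda$. At most $|S|$ bonds lie inside $S$. At most two bonds leave $S$, and each of these costs a further factor $\rho$. This is where one dimensionality enters. Equations (10) and (4) now give

$$\|T\|\le\sup_a\frac{J\lambda(|S|+2\rho)}{\Omega|w|}\le\frac{4J\lambda\rho}{\Omega}\le\frac14, \tag{13}$$

where the supremum runs over the labels (10).

*Step 3: exact elimination.* Put $A=GB$, ${\rm ad}_A=[A,\cdot\,]$ and $\psi(x)=(e^x-1)/x$. By Eq. (11), for $|z|=1$,

$$e^{A(z)}\mathcal H(z)e^{-A(z)}=H_0+W(z),\qquad W=V-B-TB+Q(B), \tag{14}$$

where

$$Q(B)=(e^{{\rm ad}_A}-1)V-\big(\psi({\rm ad}_A)-1\big)(B+TB).$$

The condition $PW=0$ is the fixed-point equation

$$B=F(B):=P\,[V-TB+Q(B)]. \tag{15}$$

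Consider the ball $\|B\|_{\mathcal A}\le4t$ in $P\mathcal A$. Equation (4) implies $\Omega\ge160t$. On this ball,

$$\|{\rm ad}_A\|\le\theta:=8t/\Omega\le1/20,\qquad \|B+TB\|_{\mathcal A}\le5t .$$

For two points of the ball, $\|{\rm ad}_A-{\rm ad}_{A'}\|\le(\theta/4t)\|B-B'\|_{\mathcal A}$. Estimating the power series term by term, and using $\psi'(\theta)\le e^\theta/2$, we obtain

$$\|Q(B)\|_{\mathcal A}\le\theta e^\theta\left(2t+\tfrac52t\right)\le\frac t4,$$

$$\|Q(B)-Q(B')\|_{\mathcal A}\le e^\theta\left[\left(2t+\tfrac52t\right)\frac{\theta}{4t}+\frac\theta2\cdot\frac54\right]\|B-B'\|_{\mathcal A}\le\frac14\|B-B'\|_{\mathcal A}.$$

Thus $\|F(B)\|_{\mathcal A}\le2t+t+t/4<4t$, and $F$ has Lipschitz constant at most $1/2$. Iteration from $B=0$ converges to a fixed point. Since $(1-P)V=(1-P)B=0$, at this fixed point

$$W=(1-P)[Q(B)-TB],\qquad \|W\|_{\mathcal A}\le2t. \tag{16}$$

The definitions give $(GB)^*=-G(B^*)$ and $(TB)^*=T(B^*)$. Hence $F$ preserves self-adjointness, so $B=B^*$ and $W=W^*$.

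*Step 4: decay in the winding number.* Every label of $W$ with $w\neq0$ violates Eq. (10). Either $|q|>(1-\delta)\ell|w|$, or $|S|-2>2\rho|w|-2\ge\rho|w|$. In both cases its weight in Eq. (9) is at least $e^{\Gamma|w|}$. With $W_w=\sum_{q,S}W_{w,q,S}$, Eq. (16) gives Eq. (6), and Eq. (8) follows.

*Step 5: continuation.* All the operators conserve particle number, so Eq. (14) gives

$$\det[E-\mathcal H(z)]=\det[E-H_*-Y(z)]$$

in each sector for $|z|=1$. By Eq. (6), both sides are holomorphic on the annulus $e^{-\Gamma}<|z|<e^\Gamma$. They agree there by the identity theorem, which proves Eq. (7). ∎

No bound on the similarity transformation at imaginary flux was needed, and no many-body level spacing appeared in a denominator.

## III. ANALYTICAL RESULTS

### A. Spectral RC transitions

The indicator used in Refs. [5,6] is the fraction $f_{\rm Im}$ of eigenenergies with $|{\rm Im}\,E|>C$, where $C=10^{-13}$. We allow any fixed $C>0$ and define

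$$\gamma_c(L)=\sup\{\gamma\ge0: f_{\rm Im}>0\},$$

with $\gamma_c(L)=0$ if this set is empty. Above $\gamma_c(L)$, no eigenenergy is counted as complex.

**Theorem 2.** *Fix $t$, $v$ and $g$. The following bounds hold uniformly in $M$, $\Phi$ and the couplings in Eq. (1).*

*(a) For each $\gamma_0>0$, uniformly in $|\gamma|\ge\gamma_0$,*

$$\max_n|{\rm Im}\,E_n|\le\exp[-(1-o(1))\,L\ln\ln L]. \tag{17}$$

*(b) For each $s>|g|$ and all sufficiently large $L$,*

$$|\gamma|\ge\frac{200Jse^{2s}}{\ln L}\quad\Longrightarrow\quad\max_n|{\rm Im}\,E_n|\le2t\,e^{-(s-|g|)L}. \tag{18}$$

*In both cases Theorem 1 applies, with $\varepsilon$ obeying the same bound. Consequently,*

$$\limsup_{L\to\infty}\gamma_c(L)\ln L\le200J|g|e^{2|g|}. \tag{19}$$

**Proof.** If $E$ is farther than $\varepsilon$ from the spectrum of the Hermitian matrix $H_*$, then $E-H_*-Y$ is invertible by a Neumann series. Equation (7) therefore gives $|{\rm Im}\,E_n|\le\varepsilon$. It remains to choose the parameters.

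(a) Put $y=\ln\ln L$ and take

$$\delta=\frac1y,\qquad\lambda=\frac{\ln L}{y^3},\qquad\rho=\frac{\gamma_0\ell y^2}{16J\ln L}.$$

For large $L$ these are admissible and satisfy Eq. (4). Moreover,

$$(1-\delta)\ell\ln\lambda=L[y-O(\ln y)],\qquad \rho\ln\rho=(1+o(1))\frac{\gamma_0Ly^2}{16J}.$$

Hence $\Gamma=(1-o(1))Ly$, which proves Eq. (17).

(b) Take $\delta=1/2$, $\lambda=e^{2s+1}$ and $\rho=2sL/\ln L$. Equation (4) becomes

$$|\gamma|\ge64e\,\frac L\ell\,\frac{Jse^{2s}}{\ln L},$$

and $64eL/\ell<200$ for $L\ge8$. For large $L$, both $(1-\delta)\ell\ln\lambda=(s+\tfrac12)\ell$ and $\rho\ln\rho=(2-o(1))sL$ exceed $sL$. This proves Eq. (18).

The bound in Eq. (18) eventually falls below $C$. Letting $s\downarrow|g|$ gives Eq. (19). ∎

At every fixed nonzero tilt, $f_{\rm Im}$ is thus exactly zero for all large $L$. This remains true if the cutoff shrinks as $e^{-\kappa L}$, for any $\kappa$.

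### B. Relation to MBL phase transitions

The same normal form controls level statistics and eigenstate expectation values. Order the eigenenergies $E_n$ by their real parts. Let $E_n^0$ and $|n\rangle$ be the ordered levels and eigenstates of the Hermitian ring $H(0,0)$, and let $\Delta_n=\min_{m\neq n}|E_m^0-E_n^0|$.

**Theorem 3.** *Assume the hypotheses of Theorem 1, with $|g|L<\Gamma$.*

*(a) For every $n$, $|E_n-E_n^0|\le2D\varepsilon$.*

*(b) If $\Phi=0$ and $\Delta_n>4\varepsilon$, then $E_n$ is simple and exactly real.*

*(c) Let $O=\sum_jo_j(n_j,n_{j+1})$ be real, with $\max o_j-\min o_j\le1$. If $\Delta_n\ge16\varepsilon$, the left and right eigenstates with $\langle l_n|r_n\rangle=1$ satisfy*

$$\big|\langle l_n|O|r_n\rangle-\langle n|O|n\rangle\big|\le24(\|O\|+2)\frac{\varepsilon}{\Delta_n}+\frac{4\varepsilon}{t}. \tag{20}$$

**Proof.** (a) Draw closed discs of radius $\varepsilon$ about the ordered eigenvalues $E_n^*$ of $H_*$. Their union contains the spectrum of $H_*+\tau Y(z)$ for $0\le\tau\le1$. By continuity, each connected component contains as many eigenvalues as centers, counted with multiplicity. The same holds at $z=1$.

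Different components have disjoint projections on the real axis. Thus $E_n$ and $E_n^0$ lie in the same component, whose diameter is at most $2D\varepsilon$.

(b) Since $Y(1)$ is Hermitian, Weyl's inequality gives $|E_m^*-E_m^0|\le\varepsilon$ for all $m$. The $n$th disc is therefore isolated and contains exactly one eigenvalue. The matrix $H(g,0)$ is real and the disc is invariant under conjugation, so that eigenvalue is real.

(c) Replace $d_j$ by $d_j+\mu o_j$, with complex $|\mu|\le t$. The final bound in Eq. (12) still holds because $J=5t+v$. The contraction estimates did not use Hermiticity, so Eqs. (6)–(8) remain valid. The iterates of Eq. (15) are holomorphic in $\mu$ and converge uniformly, so $W$ is holomorphic in $\mu$.

Write a prime for $\partial_\mu$ at $\mu=0$. Cauchy's estimate gives

$$\|H_*'\|\le\|O\|+2,\qquad\|Y'\|\le\varepsilon/t .$$

Let $\Pi$ and $\Pi_*$ be the rank-one spectral projections of $H_*+Y$ and $H_*$ for the circle of radius $\Delta_n/4$ about $E_n^*$. On this circle the resolvent of $H_*$ has norm at most $4/\Delta_n$. Hence

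$$\|\Pi-\Pi_*\|\le\frac{\Delta_n}{4}\,\frac{(4/\Delta_n)^2\varepsilon}{1-1/4}\le\frac{6\varepsilon}{\Delta_n}.$$

First-order perturbation theory on both sides of Eq. (7) gives

$$\langle l_n|O|r_n\rangle=E_n'={\rm Tr}\,[\Pi(H_*'+Y')].$$

The difference $\Pi-\Pi_*$ has rank at most two, and $\Pi$ has rank one and norm at most two. Therefore

$$\big|E_n'-{\rm Tr}\,[\Pi_*H_*']\big|\le12(\|O\|+2)\frac{\varepsilon}{\Delta_n}+\frac{2\varepsilon}{t}.$$

Adding the same estimate at $z=1$ proves Eq. (20). ∎

At fixed $\gamma\ne0$, the error $2D\varepsilon$ is smaller than every exponential in $L$. The two spectra therefore become identical even after magnification to the scale of the mean level spacing. Any limiting local level statistics on that scale are independent of $g$.

Similarly, fix any $\kappa$ and consider the levels with $\Delta_n\ge e^{-\kappa L}$. For large $L$ they are exactly real at $\Phi=0$. Their biorthogonal density profiles and imbalances converge to the Hermitian ones.

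### C. Phase diagram

Reference [5] distinguishes a complex ergodic (CE) phase, a real ergodic (RE) phase and a real MBL phase. Theorems 2 and 3 have three consequences as $L\to\infty$.

1. **The CE region collapses onto the line $\gamma=0$.** This holds for all $g$, $U$, $\alpha$ and fillings. Ginibre statistics on the scale of the mean spacing do not persist at any fixed nonzero tilt.
2. **Any MBL boundary defined by these level statistics is that of the Hermitian ring.** If the Hermitian ring has ergodic statistics for $0<\gamma<\gamma_{\rm MBL}$, the RE phase fills this whole interval.
3. **There is no winding-number transition at finite tilt** for almost every base energy (Appendix A).

Complex eigenenergies do survive at sufficiently weak tilt. For uniform hopping, half filling and $\cosh g>3+\pi v/t$, Appendix B and Eq. (19) give

$$\frac{c_1}{L}\le\gamma_c(L)\le\frac{c_2}{\ln L} \tag{21}$$

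for large even $L$ and any cutoff $C\le2t/\pi$, with constants $c_1,c_2>0$.

Our constants are not optimized. For the parameters of Ref. [5], condition (4) requires sizes far beyond exact diagonalization. The results are therefore compatible with the periodic-ring data at $L\le16$. They rule out reading the observed crossing as a thermodynamic critical point.

## IV. CONCLUSION AND OUTLOOK

The critical tilt of the RC transition in the interacting non-reciprocal Stark ring is zero. At any fixed nonzero tilt, the entire spectrum lies within $e^{-(1-o(1))L\ln\ln L}$ of the Hermitian spectrum.

The mechanism proposed in Ref. [5] to be distinct from MBL is the energy mismatch on the closing bond. A process that transfers particles across this bond can be removed exactly, unless it involves a very large displacement or a very large region. In one dimension both exceptions are superexponentially suppressed, whether or not the bulk thermalizes.

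Several questions remain open. We have not proved ergodicity or MBL for the Hermitian ring. Levels that are degenerate to within $4\varepsilon$ may retain imaginary parts of size at most $\varepsilon$. Our estimates do not control right-eigenstate entanglement or transient non-unitary dynamics. Finally, the true drift of $\gamma_c(L)$ within the window (21) is unknown.

## APPENDIX A: TOPOLOGICAL PHASE TRANSITIONS

The winding number about a base energy $E_B$ is [13]

$$\omega(E_B)=\int_0^{2\pi}\frac{d\Phi}{2\pi i}\,\partial_\Phi\ln\det[H(g,\Phi)-E_B].$$

Suppose that $E_B$ is farther than $2\varepsilon$ from every $E_n^0$. It is then farther than $\varepsilon$ from the spectrum of $H_*$. Thus $H_*+\tau Y(z)-E_B$ is invertible for all $\Phi$ and $0\le\tau\le1$. By Eq. (7), this homotopy contracts the determinant loop to a point, and $\omega(E_B)=0$.

Now fix $\gamma\neq0$. Every nonreal $E_B$ meets the condition for large $L$. The excluded real values have total length at most $4D\varepsilon$, which is summable over $L$. By the Borel–Cantelli lemma, almost every real $E_B$ also has $\omega(E_B)=0$ for all sufficiently large $L$.

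## APPENDIX B: COMPLEX SPECTRUM AT WEAK TILT

**Proposition 4.** *Let $t_j=t>0$, let $L$ be even and $M=L/2$, and put $u=v/2+|\gamma|L/8$.*

*(a) If $L\ge8$ and $\cosh g\ge3+2\pi u/t$, then $H(g,0)$ has an eigenvalue with $|{\rm Im}\,E|>2t/\pi$.*

*(b) Fix $t$, $v$, $g$ and $\gamma L$, and suppose that $\eta:=(2t/\pi)(\cosh g-1)-2u>0$. For every large $L$ there is a flux $\Phi$ at which some eigenvalue has $|{\rm Im}\,E|>\pi\eta/2$.*

Part (a) gives the lower bound in Eq. (21), with $c_1=(4/\pi)[t(\cosh g-3)-\pi v]$. Part (b) applies to every $g\ne0$ when $v$ and $\gamma L$ are small enough.

**Proof.** At half filling, the values of $X$ span an interval of length $L^2/4$. After subtracting a real constant, the diagonal part of $H$ therefore lies in $[-uL,uL]$.

The Jordan–Wigner transformation diagonalizes the hopping part. Put $h=2t/\sin(\pi/L)\ge2tL/\pi$. At $g=0$, the hopping part has norm at most $h$ for every $\Phi$. At $\Phi=0$, the symmetric Fermi sea gives it the eigenvalue $-h\cosh g$.

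It follows that $\|H(0,\Phi)\|\le h+uL$. Also, $uL-H(g,0)$ is entrywise at least the negative of the hopping part, which is a nonnegative matrix. By the Perron–Frobenius theorem, $H(g,0)$ has a real eigenvalue $-R$ with

$$R\ge h\cosh g-uL .$$

(a) The hypothesis gives $R\ge3(h+uL)$. A closed sequence of configurations has net displacement divisible by $L$. Hence ${\rm Tr}\,H(g,0)^n$ is independent of $g$ for $n<L$.

Take the even integer $n=L-2$, and suppose that all eigenvalues satisfy $|{\rm Im}\,E|\le R/(3n)$. Those with $|E|\ge R/3$ then make an angle of at most $\pi/(2n)$ with the real axis, so ${\rm Re}\,E^n\ge0$. Therefore

$$R^n-D(R/3)^n\le{\rm Tr}\,H(g,0)^n={\rm Tr}\,H(0,0)^n\le D(R/3)^n .$$

This requires $3^{L-2}\le2^{L+1}$, which is false for $L\ge8$. Some eigenvalue thus has $|{\rm Im}\,E|>R/(3n)>2t/\pi$.

(b) Put $\beta=1/\eta$ and expand

$$Z(z)={\rm Tr}\,e^{-\beta\mathcal H(z)}=\sum_wZ_wz^w .$$

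The coefficients are real, and $Z_w=Z_{-w}$ because $\mathcal H(z)^T=\mathcal H(1/z)$. Averaging over $|z|=1$ gives $Z_0\le2^Le^{\beta(h+uL)}$.

Suppose that $|{\rm Im}\,E|\le\pi/(2\beta)$ for all eigenvalues and all $\Phi$. Then every $e^{-\beta E}$ has nonnegative real part, so

$${\rm Re}\,Z(e^{gL+i\Phi})=\sum_wZ_w\cosh(gLw)\,e^{iw\Phi}\ge0 .$$

The Fourier coefficients of a nonnegative function are bounded by its mean. Hence $|Z_w|\cosh(gLw)\le Z_0$.

Since $\|H(|g|+1,\Phi)\|=O(L)$, Cauchy's estimate also gives $|Z_w|\le e^{O(L)-(|g|+1)L|w|}$. The terms with $|w|>L$ therefore contribute $o(1)$. At $\Phi=0$ we obtain

$$e^{\beta R}\le(2L+1)Z_0+o(1).$$

But $R-h-uL\ge\eta L$, so $e^L\le(2L+1)2^L+o(1)$. This is false for large $L$. ∎

## APPENDIX C: DEPENDENCE ON BOUNDARY CONDITIONS

Under open boundary conditions, $V_\pm=0$ in Eq. (2). The spectrum is then exactly real and independent of $g$, as noted in Ref. [6]. The complex open-chain eigenenergies reported at $g=4$ in Ref. [5] therefore cannot belong to the exact matrix.

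On the ring, some dependence on $g$ remains. Take $t_j=t$, half filling, $\Phi=0$, and fixed $\gamma$ and $g\neq0$. Only closed sequences of $L$ hops in one direction contribute to the difference

$${\rm Tr}\,H(g,0)^L-{\rm Tr}\,H(0,0)^L=2N_Lt^L[\cosh(gL)-1],$$

where $N_L$ counts those sequences for one direction. Starting from $|1010\cdots\rangle$, move every particle once in any order, and then do so again. This shows that $N_L\ge[(L/2)!]^2$.

After subtracting a constant from $H$, all eigenvalues have modulus at most $cL^2$ for some $c$. The trace difference is then at most $DL(cL^2)^{L-1}\max_n|E_n-E_n^0|$. Stirling's formula gives

$$\max_n|E_n-E_n^0|\ge e^{-L\ln L-O(L)} .$$

The exponent $L\ln\ln L$ obtained from Theorems 2(a) and 3(a) can therefore be improved at most to $L\ln L$.
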